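\documentclass[11pt]{amsart}
\usepackage{hyperref,amsmath,amssymb,a4wide,tikz}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\TC}{\overrightarrow{\mathrm{TC}}}
\newcommand{\tc}{\overrightarrow{\mathrm{tc}}}
\newcommand{\dP}{\vec{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\med}{median}

\title[The end point map and directed topological complexity]{The end point map of a cubical complex and directed topological complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Directed topological complexity counts the continuous rules needed to choose a directed path between all reachable pairs of points. The end point map behind it is not a fibration, so the classical theory of the Schwarz genus does not apply. We develop a substitute for all finite cubical complexes, with or without directed loops.

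The end point map is fibre homotopy equivalent to a piecewise linear map, and optimal motion planners can be chosen semialgebraic. It follows that every finite cubical complex is regular in the sense of Goubault, Farber and Sagnier, and that the directed analogue of Ganea's conjecture holds. On the other hand, directed topological complexity is not computable, and it is unbounded on complexes that are equivalent to a point in the sense of Raussen. The latter answers his invariance question in the negative.

Allowing an arbitrarily small error at the end points restores invariance. We identify the resulting number with the Schwarz genus of a finite diagram of trace spaces, and we prove the directed forms of Farber's basic theorems for it. It is bounded on the powers of a complex if and only if the natural homology of that complex is trivial.
\end{abstract}

\maketitle

\section{Introduction}
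\subsection{Directed spaces and the end point map}
In a \emph{d-space} $X$ \cite{Grandis}, certain paths are singled out as \emph{directed}. They include the constant paths, and they may be concatenated and reparametrized monotonically. These d-paths form a space $\dP(X)$ with the compact-open topology. The \emph{end point map}
\[ e:\dP(X)\to\Gamma_X,\qquad e(\gamma)=(\gamma(0),\gamma(1)),\]
has as its image the space $\Gamma_X\subset X\times X$ of \emph{reachable pairs}, denoted $\vec{X^2}$ in \cite{Raussen:20}. Its fibres are the path spaces $\dP(X)_x^y$. Sections and partial sections of $e$ are always understood to be continuous.

\begin{definition}[\cite{GFS}]\label{def:TC}
The \emph{directed topological complexity} $\TC(X)$ is the least $n$ such that $\Gamma_X$ has a partition into Euclidean neighbourhood retracts (ENRs) $F_1,\dots,F_n$ with a section of $e$ over each $F_i$. The d-space $X$ is \emph{regular} if this minimum is attained by a partition for which all unions $F_1\cup\dots\cup F_i$ are closed.
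\end{definition}

Throughout, a \emph{cubical complex} is the geometric realization of a non-empty \emph{finite} pre-cubical set. Its d-paths are the finite concatenations of coordinatewise non-decreasing paths in cubes. Cubes may be glued to themselves. The complex is \emph{loop-free} if all its directed loops are constant. Cubical complexes are the state spaces of Higher Dimensional Automata \cite{FGHMR}, and a section of $e$ is then a scheduler.

If all paths are directed, $e$ is a fibration, and Definition \ref{def:TC} gives Farber's topological complexity \cite{Farber:03}. Most of what is known about that invariant rests on Schwarz's theory of the genus of a fibration \cite{Schwarz}. For a cubical complex, the fibres of $e$ change their homotopy type, and sections need not exist even locally.

\subsection{A motivating example}\label{ss:Y}
For $0\le p\le q\le 4$, let $\langle p,q\rangle\in I^4$ be the point whose $i$-th coordinate is the length of $[p,q]\cap[i-1,i]$. These points form a subcomplex $Y\subset\vec I^4$ with six squares, shown in Figure \ref{fig:Y}.

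\begin{figure}[h]
\begin{tikzpicture}[scale=0.85]
\draw (0,0)--(-0.5,1)--(-2,2) (-0.5,1)--(0,2)--(0.5,1) (0,0)--(0.5,1)--(2,2)
 (-1.5,3)--(0,2)--(1.5,3);
\draw[line width=0.6mm,red] (0,0)--(-1.5,1)--(-2,2)--(-1.5,3)--(0,4);
\draw[line width=0.6mm,blue] (0,0)--(1.5,1)--(2,2)--(1.5,3)--(0,4);
\node at (0,-0.3) {$\mb 0$}; \node at (0,4.3) {$\mb 1$};
\end{tikzpicture}
\caption{The complex $Y$. All edges point upwards.}\label{fig:Y}
\end{figure}

Consider a d-path from $(\varepsilon,0,0,0)$ to $\mb 1$, with $0<\varepsilon<\frac12$, at a moment when its coordinate sum is $\frac12$. Only its first two coordinates can be positive. For a d-path from $(0,0,0,\varepsilon)$ to $\mb 1$, only the last two can be positive at that moment. No path is a limit of paths of both kinds as $\varepsilon\to0$. Hence $e$ has no section on any neighbourhood of $(\mb 0,\mb 1)$.

Yet all fibres of $e$ are contractible, as we will see in Section \ref{ss:Yagain}. So $\TC$ measures two things: the homotopy theory of the family of path spaces, and discontinuities that are invisible to it. We will analyse $\TC$ itself first, and then isolate its homotopical part.

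\subsection{Previous work}
Goubault, Farber and Sagnier \cite{GFS} prove a product inequality for \emph{regular} d-spaces and leave open whether regularity is automatic. It is still a hypothesis in the recent paper \cite{DSS}. They also announce, without proof, the bound $\TC(X)\le 2\dim X+1$ for sufficiently nice cubical complexes. Borat and Grant \cite{BG} show that $\TC(\partial\Box^n)=2$ for all $n\ge2$. Lower bounds are available for strongly connected d-spaces \cite{GFS} and for d-spaces with an initial point, cf.\ \cite[Section 2]{DSS}.

Ziemia\'nski \cite{Ziemianski:20} gives combinatorial models for the path space between two \emph{fixed} vertices. Raussen \cite[Section 5]{Raussen:20}, building on \cite{Ziemianski:19}, divides $\Gamma_X$ into finitely many \emph{order pair components} along which path spaces do not change. In Section 6.2 of that paper, he poses the challenge of understanding $e$ and its partial sections in the absence of Schwarz genus methods. In Section 6.3, he proposes $\alpha\mc F$-equivalences as directed homotopy equivalences and leaves open whether they preserve $\TC$. Invariance was later obtained under an extra coherence assumption \cite[Section 4]{Raussen:21}.

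\subsection{Contributions}
In Section \ref{s:e}, we describe how the path spaces over different order pair components fit together. The map $e$ turns out to be fibre homotopy equivalent to a piecewise linear (PL) map (Theorem \ref{thm:model}). This leads to the following results on $\TC$.
\begin{itemize}
\item Optimal planners can be chosen semialgebraic. Every cubical complex is regular, and so the product inequality always holds (Theorem \ref{thm:tame}, Corollary \ref{cor:reg}).
\item On a loop-free complex, local sections near all pairs can be assembled into a global one (Theorem \ref{thm:local}). For every cubical complex, $\TC(X\times\partial\Box^n)=\TC(X)+1$ (Corollary \ref{cor:Ganea}). The undirected analogues of this formula are false \cite{Iwase,GGV}.
\item $\TC$ is unbounded on complexes that are $\alpha\mc F_\infty$-equivalent to a point (Theorem \ref{thm:noninv}).
\item It is undecidable whether a subcomplex of a cube, of dimension at most five, satisfies $\TC\le4$ (Theorem \ref{thm:undec}).
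\end{itemize}

In Section \ref{s:tc}, we allow planners to miss the end points by an arbitrarily small amount. This gives a number $\tc(X)\le\TC(X)$ to which Schwarz's methods do apply.
\begin{itemize}
\item $\tc(X)\le n$ if and only if the $n$-fold join of a finite diagram of path spaces has a non-empty homotopy limit (Theorem \ref{thm:Schwarz}).
\item $\tc$ is invariant under $\alpha\mc F_\infty$-equivalences (Theorem \ref{thm:inv}).
\item $\tc$ obeys the product inequality, the dimension-connectivity bound and the zero-divisor bound. It equals $1$ exactly if all path spaces are weakly contractible.
\item If all path spaces are acyclic, then $\tc(X^k)\le2$ for all $k$. Otherwise $\tc(X^k)>k$ for all $k$ (Theorem \ref{thm:growth}).
\end{itemize}

\section{The end point map of a cubical complex}\label{s:e}
Let $X$ be a cubical complex of dimension $d$, and write $\Gamma=\Gamma_X$. A ``path space'' is always one between a reachable pair.

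\subsection{Length and events}\label{ss:events}
Every point of $X$ can be written uniquely as $[c,u]$ with $u$ in the open unit cube. We call $c$ its \emph{carrier} and the $u_i$ its \emph{coordinates}. The formula $\theta[c,u]=\sum u_i$ defines a map $\theta:X\to\mb R/\mb Z$. The \emph{length} $\ell(\gamma)$ of a d-path is the increase of a lift of $\theta\gamma$ to $\mb R$. It vanishes only on constant paths.

We use the following facts from \cite[Section 2]{Raussen:09}. Both $\ell(\gamma)$ and the constant speed reparametrization of $\gamma$ depend continuously on $\gamma$. Moreover, each path space is homotopy equivalent to the corresponding \emph{trace space}, its quotient by reparametrization.

We embed $X$ piecewise linearly into a Euclidean space, scaled so that $\dist(\gamma(0),\gamma(1))\le\ell(\gamma)$ for all d-paths. On $X\times X$ we use the maximum metric.

Next we follow individual coordinates along a d-path $\gamma$; compare \cite{FJSZ}. Choose $0=t_0<\dots<t_k=1$ such that $\gamma$ has a constant carrier $c_j$ on each interval $]t_{j-1},t_j[$. On $[t_{j-1},t_j]$, the path has a unique lift $\gamma_j$ to the cube $c_j$. The entries of $\gamma_j(t_j)$ different from $0$ and $1$ are, in this order, the coordinates of $\gamma(t_j)$. The same is true of $\gamma_{j+1}(t_j)$. So these entries are matched with each other. Unmatched entries equal $1$ in $\gamma_j(t_j)$ and $0$ in $\gamma_{j+1}(t_j)$.

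Glue matched coordinate functions, and extend them by $0$ to the left and by $1$ to the right. The resulting non-decreasing continuous functions $g:I\to I$ are the \emph{events} of $\gamma$. They do not depend on the choice of the $t_j$. An event is \emph{active} at $t$ if $0<g(t)<1$. The events active at $t$ index the coordinates of $\gamma(t)$, and $\ell(\gamma)=\sum_g(g(1)-g(0))$. At most $2d$ events are active at $0$ or at $1$. Every other event contributes $1$ to the length.

\subsection{Order triangulations and transport}
Let $\mc R$ be the convex monoid of non-decreasing surjections $h:I\to I$, with the uniform metric. It acts continuously on $X$ by the d-maps $h[c,(u_i)]=[c,(hu_i)]$, cf.\ \cite{Ziemianski:19} and \cite[Section 5.1]{Raussen:20}. Hence it acts on $\dP(X)$ and on $\Gamma$, and $e$ is equivariant.

\begin{lemma}\label{lem:bounded}
If $X$ is loop-free, then $\ell$ is bounded.
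\end{lemma}
\begin{proof}
We have $\ell(h\gamma)=\sum_g(hg(1)-hg(0))\ge\ell(\gamma)-2d$. A sufficiently long d-path contains a piece of length at least $2d+1$ whose ends have the same carrier. An $h$ sending all coordinates of these ends to $0$ turns this piece into a non-constant loop.
\end{proof}

Divide each cube of $X\times X$ into simplices according to the order of its coordinates. Two points in the same open simplex are related by an element of $\mc R$, and every point in the closure is an image of them. So $\Gamma$ is a subcomplex. Its open simplices are the order pair components of \cite{Raussen:20}.

An \emph{order triangulation} is a simplicial complex $K$ that linearly subdivides this complex, for example its second barycentric subdivision. Order triangulations can be chosen arbitrarily fine, and with finitely many given subpolyhedra as full subcomplexes. For $z\in\Gamma=|K|$, we write $z_v$ for the barycentric coordinates and put $\supp z=\{v\mid z_v>0\}$. The open star of a simplex $\sigma$ is $O_\sigma=\{z\mid\sigma\subset\supp z\}$.

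\begin{lemma}\label{lem:transport}
For $z,z'\in\Gamma$ with $\supp z'\subset\supp z$, there is $h^{z,z'}\in\mc R$, depending continuously on $(z,z')$, with $h^{z,z'}z=z'$ and $h^{z,z}=id$. Moreover, $h^{z,z'}\to id$ uniformly as $\dist(z,z')\to0$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a closed simplex containing $z$. Lift it to the cube of $X\times X$ that carries its interior. The cube coordinates, together with the constants $0$ and $1$, give affine functions $0=a_0\le\dots\le a_m=1$ on $\sigma$. If $a_i(z)=a_{i+1}(z)$, then $a_{i+1}-a_i$ vanishes on the face $\supp z$, and hence at $z'$. Therefore the polygon through the points $(a_i(z),a_i(z'))$ is the graph of an element $h^{z,z'}\in\mc R$.

Replacing $\sigma$ by a face containing $z$ only removes repetitions of $0$ and $1$. So the definition does not depend on $\sigma$, and it suffices to check continuity for $z\in\sigma$. There the polygon varies continuously in the Hausdorff metric. For continuous functions on $I$, convergence of graphs to the graph of a continuous function implies uniform convergence. Finally, $\|h^{z,z'}-id\|=\max_i|a_i(z)-a_i(z')|$.
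\end{proof}

We call $h^{e\gamma,z'}\gamma$ the \emph{transport} of $\gamma$ to $z'$. Transport along straight lines gives:

\begin{corollary}\label{cor:star}
Let $T\subset K$ be a subcomplex, $\sigma$ a simplex of $T$, and $z$ an interior point of $\sigma$. Then $e^{-1}(O_\sigma\cap T)$ deformation retracts onto the fibre $e^{-1}(z)$. Furthermore, $e$ has a section over the interior of $\sigma$.
\end{corollary}

\subsection{A simplicial model}
We replace d-paths by broken lines, as in the finite dimensional approximations of Morse theory. The point is to do so continuously while the end points pass from one cube to another.

\subsubsection{Broken lines}
A \emph{segment} $[c;u,v]$ consists of an $n$-cube $c$ and points $u\le v$ of $I^n$. Pairs of entries $(u_i,v_i)$ equal to $(0,0)$ or $(1,1)$ may be deleted on passing to the corresponding face of $c$. The space $S$ of segments is thus glued from powers of the triangle $\Delta^2=\{0\le u\le v\le1\}$, just as $X$ is glued from powers of $\Delta^1$. Both spaces are realizations of finite simplicial sets. The source and target maps $S\to X$ are simplicial, and so is the inclusion $X\to S$ of the constant segments.

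Let $E_N=S\times_X\dots\times_XS$ be the space of $N$ consecutive segments. Embed $E_N$ into $E_{N+1}$ by appending a constant segment, and let $E$ be the colimit. Running through a broken line at constant speed defines a continuous map $j:E\to\dP(X)$. The map $p=ej:E\to\Gamma$ is simplicial with respect to the division of $\Gamma$ into order pair components.

In all these simplicial sets, faces of non-degenerate simplices are non-degenerate. Subdivide $\Gamma$ barycentrically twice. Subdivide $E$ twice as well, placing the new vertex of each simplex over the barycentre of its image. Then $p$ becomes a simplicial map
\begin{equation}\label{eq:p} p:L\to K\end{equation}
of simplicial complexes with $|L|=E$. The complex $L$ may be infinite, but $K$ is an order triangulation.

\subsubsection{Straightening short paths}
Let $\ell(\gamma)\le\frac12$. For each event $g$ of $\gamma$, put
\[ m_g=\med\big(g(0),\,g(1),\,g(0)+g(1)-\tfrac12\big)\in[g(0),g(1)].\]
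If $g$ takes the value $0$, then $m_g=0$. If it takes the value $1$, then $m_g=1$. In the notation of Section \ref{ss:events}, it follows that the point $[c_j,(m_g)]$ does not depend on $j$; here $g$ runs through the events indexing the axes of $c_j$. So we may define
\[\mu(\gamma)=\big([c_1;(g(0)),(m_g)],\ [c_k;(m_g),(g(1))]\big)\in E_2.\]
This broken line has the same end points and the same length as $\gamma$. Its events have the same initial and final values as those of $\gamma$. Hence $\mu j\mu=\mu$.

\begin{lemma}\label{lem:mu}
The map $\mu$ is continuous.
\end{lemma}
\begin{proof}
Since $\mu$ is invariant under reparametrization, we consider a convergent sequence $\gamma^\nu\to\gamma$ of constant speed paths. It is enough to find a subsequence along which $\mu(\gamma^\nu)\to\mu(\gamma)$.

Each $\gamma^\nu$ has at most $2d$ events, so a bounded number of division points $t_j^\nu$ suffices. Pass to a subsequence on which the cubes $c_j$ and the matchings are constant, the $t_j^\nu$ converge to points $t_j$, and the events $g^\nu$ converge uniformly to functions $g$. The last step is possible because the events are $1$-Lipschitz.

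Then $\gamma(t)=[c_j,(g(t))]$ on $[t_{j-1},t_j]$. At each $t_j$ the unmatched entries are $0$ or $1$, and the matching preserves order. So the events of $\gamma$ are exactly the limit functions other than the constants $0$ and $1$. These constants contribute only pairs $(0,0)$ and $(1,1)$ to the limit of $\mu(\gamma^\nu)$. That limit is therefore $\mu(\gamma)$.
\end{proof}

Cut an arbitrary d-path $\gamma$ at the arc lengths $\frac12,1,\frac32,\dots$ into constant speed pieces $\gamma^1,\gamma^2,\dots$, almost all of them constant. Put $r(\gamma)=(\mu(\gamma^1),\mu(\gamma^2),\dots)\in E$.

\begin{theorem}\label{thm:model}
The maps $r:\dP(X)\to E$ and $j:E\to\dP(X)$ are continuous maps over $\Gamma$. The image $M$ of $r$ is a locally compact polyhedron, and it is compact if $X$ is loop-free. The maps $r$ and $j$ define a fibre homotopy equivalence between $e$ and the PL map $p:M\to\Gamma$.
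\end{theorem}
\begin{proof}
The map $r$ is continuous by Lemma \ref{lem:mu}, since it locally takes values in a single $E_N$. From $\mu j\mu=\mu$ we get $rj=id$ on $M$. For $s\in I$, replace the part $\gamma|_{[0,s]}$ of $\gamma$ by its image under $jr$, rescaled to $[0,s]$. This defines a homotopy over $\Gamma$ from $id$ to $jr$. It is continuous at $s=0$ because the replaced part has length tending to $0$.

On an open simplex of $E_2$, the events of a broken line have fixed combinatorics and affine end values. So $\mu j$ is PL on the part of $E_2$ where $\ell\le\frac12$. Its fixed point set $H$, which is the image of $\mu$, is a compact polyhedron. Now $M$ consists of those sequences of consecutive elements of $H$ in which a term of length less than $\frac12$ is followed only by constant terms. Hence $M\cap\{\ell\le N/2\}$ is a compact subpolyhedron of $E_{2N}$. Lemma \ref{lem:bounded} finishes the proof.
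\end{proof}

\section{Properties of directed topological complexity}
\subsection{Closed filtrations}
An \emph{$n$-step planner} over $Z\subset\Gamma$ is a chain $\emptyset=C_0\subset\dots\subset C_n=Z$ of closed subsets of $Z$, together with a section of $e$ over each $C_i\setminus C_{i-1}$. Pave\v si\'c \cite{Pavesic} uses filtrations of this kind to define the complexity of a map. If $Z$ is not mentioned, then $Z=\Gamma$.

\begin{lemma}\label{lem:filt}
If $\Gamma$ is partitioned into $n$ locally closed sets with sections, then there is an $n$-step planner.
\end{lemma}
\begin{proof}
Call the sets $F_1,\dots,F_n$, and let $J(z)=\{i\mid z\in\overline{F_i}\}$. For $z'$ near $z$ we have $J(z')\subset J(z)$. Hence $C_k=\{z\mid |J(z)|>n-k\}$ is closed, and $J$ is locally constant on $D=C_k\setminus C_{k-1}$.

Let $z\in D\cap F_i$. A neighbourhood of $z$ in $D$ lies in $\overline{F_i}$. As $F_i$ is open in $\overline{F_i}$, a smaller neighbourhood lies in $F_i$. The sets $D\cap F_i$ are thus disjoint and open in $D$, and the given sections combine to a section over $D$.
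\end{proof}

\subsection{Semialgebraic planners}
The sets produced by Lemma \ref{lem:filt} need not be ENRs, and the sections may use paths of unbounded length. The next lemma removes both defects. It is a relative of stratified simplicial approximation, cf.\ \cite{Waas}. A map $f$ from a space to a poset is called \emph{continuous} if each point $x$ has a neighbourhood on which $f\ge f(x)$.

\begin{lemma}\label{lem:tame}
Let $A$ be a compact semialgebraic set, partitioned into semialgebraic strata $A_1,\dots,A_m$ such that all unions $A_1\cup\dots\cup A_i$ are closed. Let $f:A\to Q$ be a continuous map to a poset, and let $\varepsilon>0$. Then there is a continuous map $g:A\to Q$, with finite image and semialgebraic fibres, such that each value $g(x)$ equals $f(x')$ for some $x'$ in the stratum of $x$ with $\dist(x,x')<\varepsilon$.
\end{lemma}
\begin{proof}
We use induction on $m$ and may assume $A_1\ne\emptyset$. Cover $A_1$ by finitely many open balls $B_i=B(x_i,r_i)$, with $x_i\in A_1$ and $r_i<\varepsilon$, such that $f\ge f(x_i)$ on $A\cap B(x_i,3r_i)$. If $B_i$ meets $B_k$ and $r_i\ge r_k$, then $f(x_k)\ge f(x_i)$. So the maximum in
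\[ g(x)=\max\{f(x_i)\mid x\in B_i\},\qquad x\in A_1,\]
is taken over a chain. This defines $g$ on $A_1$ with the required properties. With $\delta=\min r_i$, we have in addition
\begin{equation}\label{eq:slack}
g(x)\le f(y)\quad\text{for }x\in A_1,\ y\in A,\ \dist(x,y)<2\delta.
\end{equation}

Triangulate $A$ semialgebraically so that the strata are unions of open simplices \cite[Section 9.2]{BCR} and $A_1$ is a full subcomplex. A point outside $A_1$ has the form $(1-t)a+tb$ with $t>0$, where $a\in A_1$ and $b$ lies in the complementary subcomplex. Replacing $t$ by $\max(t,\eta)$, for some $0<\eta<1$, defines a semialgebraic retraction $\rho$ of $A\setminus A_1$ onto the compact set $A'=\{t\ge\eta\}$. It preserves the strata. For small $\eta$, it moves points by less than $\delta/2$.

Apply the induction hypothesis to $f|_{A'}$ with tolerance $\delta/2$ to obtain $g'$. Put $g=g'\rho$ on $A\setminus A_1$. For $y\notin A_1$ we then have $g(y)=f(y')$, with $y'$ in the stratum of $y$ and $\dist(y,y')<\delta$. By \eqref{eq:slack}, $g$ is continuous at the points of $A_1$ as well.
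\end{proof}

\begin{theorem}\label{thm:tame}
For a cubical complex $X$, the following are equivalent:
\begin{enumerate}
\item $\TC(X)\le n$.
\item $\Gamma$ has a partition into $n$ locally closed sets with sections.
\item There is an $n$-step planner.
\item For some $N$, there is an $n$-step planner with semialgebraic sets $C_i$ and with sections $js_i$, where each $s_i:C_i\setminus C_{i-1}\to E_N$ is continuous and semialgebraic.
\end{enumerate}
\end{theorem}
\begin{proof}
A subset of a Euclidean space is an ENR if and only if it is locally closed and locally contractible \cite[IV.8]{Dold}. Semialgebraic sets are locally contractible. This gives (4)$\Rightarrow$(1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is Lemma \ref{lem:filt}.

Assume (3), with sets $C_i$ and sections $\bar s_i$. We use the simplicial map \eqref{eq:p}. Let $Q$ be the set of pairs $(i,\tau)$, where $1\le i\le n$ and $\tau$ is a simplex of $L$. Declare $(i,\tau)\le(i',\tau')$ if $i<i'$, or if $i=i'$ and $\tau\subset\tau'$. Since the $C_i$ are closed, the map
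\[ f(z)=(i,\supp r\bar s_i(z)),\qquad z\in C_i\setminus C_{i-1},\]
is continuous. Apply Lemma \ref{lem:tame} with the open simplices of $K$ as strata, and write the result as $g(z)=(i(z),\tau(z))$. The identity $p(\tau(z))=\supp z$ holds for $g$, since it holds for $f$.

The sets $C'_k=\{z\mid i(z)\le k\}$ are closed and semialgebraic. Fix $F=C'_k\setminus C'_{k-1}$. For a vertex $w$ of $L$, the set $\{z\in F\mid w\in\tau(z)\}$ is semialgebraic and open in $F$. It is empty for all but finitely many $w$. Choose a continuous semialgebraic function $\varphi_w\ge0$ on $F$ that is positive exactly on this set, and put
\[ s_k(z)=\sum_{v\in\supp z}z_v\,\frac{\sum_{p(w)=v}\varphi_w(z)\,w}{\sum_{p(w)=v}\varphi_w(z)}.\]
The denominators are positive because $p(\tau(z))=\supp z$. The point $s_k(z)$ lies in the simplex $\tau(z)$, and $ps_k(z)=z$. The fractions are bounded, so $s_k$ is continuous also where some $z_v$ tends to $0$. Only finitely many simplices occur, so all $s_k$ take values in one $E_N$.
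\end{proof}

\begin{corollary}\label{cor:reg}
Let $X$ and $X'$ be cubical complexes.
\begin{enumerate}
\item $X$ is regular, and $\TC(X)\le2\dim X+1$.
\item $\TC(X\times X')\le\TC(X)+\TC(X')-1$.
\item The set of pairs $(X,n)$ with $\TC(X)\le n$ is recursively enumerable.
\end{enumerate}
\end{corollary}
\begin{proof}
By Corollary \ref{cor:star}, the skeleta of $K$ give a $(2d+1)$-step planner. Regularity follows from Theorem \ref{thm:tame}(4). The product inequality holds for regular d-spaces by \cite[Proposition 1]{GFS}. Finally, fix $N$ and bounds on the number and the degrees of the polynomials involved. Then Theorem \ref{thm:tame}(4) becomes a first order sentence about $\mb R$, which is decidable by Tarski's theorem.
\end{proof}

\subsection{Local sections and Ganea's formula}
The following statement has no undirected counterpart.

\begin{theorem}\label{thm:local}
Let $X$ be loop-free. If every reachable pair has a neighbourhood in $\Gamma$ with a section, then $\TC(X)=1$.
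\end{theorem}
\begin{proof}
Choose an open cover $U_1,\dots,U_k$ of $\Gamma$ with sections $s_i$. Choose continuous functions $\varphi_i:\Gamma\to I$ with support in $U_i$, and $\delta>0$, such that on every $\delta$-ball some $\varphi_i$ is identically $1$.

\emph{Step $i$} assigns to a pair $z=(x,y)$ the d-path $t\mapsto s_i(z)(\varphi_i(z)t)$, or the constant path at $x$ if $z\notin U_i$. It then replaces $x$ by the target of that path. The new pair is reachable, and everything depends continuously on $z\in\Gamma$. A \emph{round} consists of the steps $1,\dots,k$ in succession.

Once $x=y$, all further steps are constant, because $X$ is loop-free. Suppose that the pair stays in the $\delta$-ball around its initial position during a round. Then one of the steps has $\varphi_i=1$, and $y$ is reached. So every round either reaches $y$ or has length at least $\delta$. By Lemma \ref{lem:bounded}, a fixed number of rounds reaches $y$ from every pair. Their concatenation is a global section.
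\end{proof}

\begin{corollary}\label{cor:Ganea}
Let $X'$ be a loop-free cubical complex with $\TC(X')>1$. Then $\TC(X\times X')>\TC(X)$ for every cubical complex $X$. In particular,
\[\TC(X\times\partial\Box^n)=\TC(X)+1\qquad\text{for all }n\ge2.\]
\end{corollary}
\begin{proof}
By Theorem \ref{thm:local}, some $z'\in\Gamma_{X'}$ has no neighbourhood with a section. Let $m=\TC(X\times X')$, and take an $m$-step planner over $\Gamma_X\times\Gamma_{X'}$. The complement of $C_{m-1}$ is open. If it contained a point $(z,z')$, then restricting its section to $\{z\}\times\Gamma_{X'}$ and projecting to $X'$ would give a section near $z'$. Hence $\Gamma_X\times\{z'\}\subset C_{m-1}$. Restriction and projection now give an $(m-1)$-step planner for $X$.

The formula follows from this inequality, Corollary \ref{cor:reg}(2) and $\TC(\partial\Box^n)=2$ \cite{BG}.
\end{proof}

\section{Approximate planners and the Schwarz genus}\label{s:tc}
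\subsection{Definition and first properties}
\begin{definition}
An \emph{$\varepsilon$-section} over $U\subset\Gamma$ is a continuous map $s:U\to\dP(X)$ with $\dist(es(z),z)<\varepsilon$ for all $z\in U$. The \emph{approximate directed topological complexity} $\tc(X)$ is the least $n$ such that, for every $\varepsilon>0$, the space $\Gamma$ is covered by $n$ open sets with $\varepsilon$-sections.
\end{definition}

As $\Gamma$ is compact, this number does not depend on the metric.

\begin{lemma}\label{lem:tc}
We have $\tc(X)\le\TC(X)$ and $\tc(X\times X')\le\tc(X)+\tc(X')-1$.
\end{lemma}
\begin{proof}
An ENR $F\subset\Gamma$ is a retract of an open neighbourhood. After shrinking the neighbourhood, the retraction moves points by less than $\varepsilon$. Its composite with a section over $F$ is an $\varepsilon$-section.

Take open covers of $\Gamma_X$ and $\Gamma_{X'}$ with $n$ and $n'$ members. By the construction in the proof of \cite[Theorem 11]{Farber:03}, the product is covered by $n+n'-1$ open sets, each a disjoint union of open subsets of products of members. This gives the second inequality.
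\end{proof}

\subsection{The join criterion}
Let $K$ be any order triangulation, and put $\Phi(\sigma)=e^{-1}(O_\sigma)$. With the inclusions as structure maps, $\Phi$ is a contravariant diagram on the finite poset of simplices. By Corollary \ref{cor:star}, $\Phi(\sigma)$ has the homotopy type of the trace space of the order pair component containing the interior of $\sigma$. The structure maps record how trace spaces change on passing to the boundary of a component.

Let $\Phi^{*n}$ denote the objectwise $n$-fold Milnor join. Let $D_\sigma\subset O_\sigma$ be the closed dual cone of $\sigma$. It consists of all $z$ such that $z_v=\max_wz_w$ for every $v\in\sigma$, and it is the nerve of the poset of simplices containing $\sigma$. A point of the Bousfield--Kan homotopy limit \cite{BK} of $\Phi^{*n}$ is therefore a map
\begin{equation}\label{eq:holim}
s:\Gamma\to\dP(X)^{*n}\quad\text{with}\quad s(D_\sigma)\subset\Phi(\sigma)^{*n}\text{ for all }\sigma.
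\end{equation}
It suffices to check this condition for vertices.

\begin{theorem}\label{thm:Schwarz}
$\tc(X)\le n$ if and only if $\operatorname{holim}\Phi^{*n}\neq\emptyset$.
\end{theorem}
\begin{proof}
Let $\varepsilon$ be so small that $O_v$ contains the $\varepsilon$-neighbourhood of $D_v$ for every vertex $v$. Given $n$ open sets covering $\Gamma$, with $\varepsilon$-sections $s_i$, choose a subordinate partition of unity $t_i$. Then $s=\sum t_is_i$ satisfies \eqref{eq:holim}.

Conversely, let $s=\sum t_is_i$ satisfy \eqref{eq:holim}, with $s_i$ defined on $U_i=\{t_i>0\}$. For $0<\delta<1/(2d+1)$, define continuous self-maps $\psi$ and $\kappa$ of $\Gamma$ by normalizing the coordinates
\[\psi(z)_v\sim\min(z_v,\delta),\qquad\kappa(z)_v\sim\max(z_v-\delta,0).\]
Let $z\in\psi^{-1}(U_i)$ and $v\in\supp\kappa(z)$. Then $\psi(z)\in D_v$, and so $es_i\psi(z)\in O_v$. This shows $\supp\kappa(z)\subset\supp es_i\psi(z)$. We may therefore transport $s_i\psi(z)$ to $\kappa(z)$. The result is a continuous map $s_i'$ on $\psi^{-1}(U_i)$ with $es'_i=\kappa$. Finally, $\kappa\to id$ uniformly as $\delta\to0$.
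\end{proof}

\begin{corollary}\label{cor:conn}
If all path spaces of $X$ are $(c-1)$-connected, $c\ge0$, then
\[\tc(X)\le\left\lceil\frac{2\dim X+1}{c+1}\right\rceil.\]
If they are all acyclic over $\mb Z$, then $\tc(X)\le2$.
\end{corollary}
\begin{proof}
Construct $s$ over the skeleta of the barycentric subdivision of $K$, mapping the simplex $\sigma_0\subset\dots\subset\sigma_k$ into $\Phi(\sigma_0)^{*n}$. This is possible if all these joins are $(2d-1)$-connected. An $n$-fold join of $(c-1)$-connected spaces is $(n(c+1)-2)$-connected. A join of two acyclic spaces is simply connected and acyclic, hence weakly contractible.
\end{proof}

\subsection{Invariance}
Following \cite{Raussen:20}, a d-map $f:X\to X'$ is \emph{path space preserving} (psp) if it induces weak equivalences $\dP(X)_x^y\to\dP(X')_{fx}^{fy}$ for all $(x,y)\in\Gamma_X$. A pair of d-maps $f:X\to X'$ and $g:X'\to X$ is an \emph{$\alpha\mc F_\infty$-equivalence} if $gf$ and $fg$ are homotopic to the identities through psp maps. For $\alpha=0$ nothing more is required. For $\alpha=+$, resp.\ $\alpha=-$, the homotopies have to be directed away from, resp.\ towards, the identity. In all cases, $f$ and $g$ are psp by the 2-out-of-6 property \cite[Section 6.3]{Raussen:20}.

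\begin{theorem}\label{thm:inv}
If there is a psp map $f:X\to X'$ between cubical complexes, then $\tc(X)\le\tc(X')$. In particular, $\tc$ is invariant under $\alpha\mc F_\infty$-equivalences.
\end{theorem}
\begin{proof}
We write $f$ also for the induced maps on pairs and on paths. Call a pair of open sets $V\subset\Gamma_X$ and $W\subset\Gamma_{X'}$ \emph{good} if $f(V)\subset W$ and $f:e^{-1}V\to e^{-1}W$ is a weak equivalence. Every point $(z,fz)$ lies in arbitrarily small good pairs. Indeed, make $z$ and $fz$ vertices of suitably fine order triangulations, take their open stars, and apply Corollary \ref{cor:star}.

The graph of $f$ is compact. By the Lebesgue lemma, for each $\eta>0$ there is $\eta'\in\,]0,\eta[$ such that every $z$ has a good pair with
\[B(z,2\eta')\subset V\subset B(z,\eta),\qquad B(fz,2\eta')\subset W\subset B(fz,\eta).\]
Given $\varepsilon>0$, put $\eta_{2d}=\varepsilon/2$ and $\eta_{k-1}=\eta_k'$ for $k=2d,\dots,0$.

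Let $n=\tc(X')$, and cover $\Gamma_{X'}$ by open sets $U_1,\dots,U_n$ with $\eta_{-1}$-sections $s'_i$. Triangulate $\Gamma_X$ so finely that all simplices and their images under $f$ have diameter less than $\eta_{-1}$. We may also assume that $\Gamma_X$ is covered by the interiors of subcomplexes $Z_i$ with $f(Z_i)\subset U_i$.

We construct a map $s_i:Z_i\to\dP(X)$ and a homotopy $G$ from $fs_i$ to $s'_if$ by induction over skeleta. For each $k$-simplex $\tau$ with barycentre $z$, we require
\[es_i(\tau)\subset B(z,\eta_k),\qquad eG(\tau\times I)\subset B(fz,\eta_k).\]
By induction, $s_i|_{\partial\tau}$ lies over $B(z,2\eta_{k-1})$. Likewise, $G|_{\partial\tau\times I}$ and $s_i'f|_\tau$ lie over $B(fz,2\eta_{k-1})$. All these data thus lie over the good pair $(V,W)$ belonging to $z$ and $\eta_k$. Since $e^{-1}V\to e^{-1}W$ is a weak equivalence, $s_i$ and $G$ extend over $\tau$ as required. The resulting maps $s_i$ are $\varepsilon$-sections.
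\end{proof}

\subsection{Zero-divisors and natural homology}
Let $T\subset\Gamma$ be a compact subpolyhedron and $\Bbbk$ a field. A \emph{zero-divisor on $T$} is an element of the kernel of $e^*:H^*(T;\Bbbk)\to H^*(e^{-1}T;\Bbbk)$.

\begin{proposition}\label{prop:cup}
If some product of $n$ zero-divisors on $T$ is non-zero, then $\tc(X)>n$.
\end{proposition}
\begin{proof}
Suppose $\tc(X)\le n$. Make $T$ a full subcomplex of $K$, and let $\rho$ be the linear retraction of $\bigcup_{v\in T}O_v$ onto $T$. Take an open cover $U_1,\dots,U_n$ with $\varepsilon$-sections $s_i$. For small $\varepsilon$ and $z\in U_i\cap T$, we may transport $s_i(z)$ to $\rho es_i(z)$. This gives a map $U_i\cap T\to e^{-1}T$. Its composite with $e$ is close to the inclusion, hence homotopic to it in $T$.

So every zero-divisor vanishes on each $U_i\cap T$. As in \cite{Schwarz}, a product of $n$ zero-divisors then comes from $H^*(T,T)=0$.
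\end{proof}

Every non-zero reduced homology class of a path space forces the existence of a zero-divisor:

\begin{proposition}\label{prop:zd}
If some path space of $X$ is not $\Bbbk$-acyclic, then there is a non-zero zero-divisor on some $T\subset\Gamma$.
\end{proposition}
\begin{proof}
We use coefficients in $\Bbbk$. Assume that all zero-divisors vanish. Then $e_*:H_*(e^{-1}T)\to H_*(T)$ is onto for every compact subpolyhedron $T$. By exhaustion, the same holds if a point is removed from $T$.

Fix $y\in X$, and identify its past $\downarrow\! y$ with the polyhedron $\Gamma\cap(X\times\{y\})$. Call $x\in\,\downarrow\! y$ \emph{bad} if $\dP(X)_x^y$ is not acyclic. We have to show that no point is bad.

Call a non-empty set $T\subset\,\downarrow\! y$ \emph{future closed} if every d-path from a point of $T$ to $y$ stays in $T$. In that case $e^{-1}T$ is contractible: shrink each path towards $y$. So future closed compact polyhedra are acyclic, and so are future closed punctured ones.

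\emph{Step 1: Reachability is a closed partial order on $\downarrow\! y$.} It is closed because $\Gamma$ is. Since $\downarrow\! y$ is acyclic, the free abelian group $H^1(\downarrow\! y;\mb Z)$ vanishes. Hence $\theta$ lifts to a real function $\tilde\theta$ on $\downarrow\! y$. The length of a d-path in $\downarrow\! y$ is the increase of $\tilde\theta$ along it, so all directed loops in $\downarrow\! y$ are constant.

\emph{Step 2: For each $x\in\,\downarrow\! y$ there is $\delta>0$ with the following property. If a bad point $x'$ is joined to $x$ by a d-path $\beta$ of length less than $\delta$, then $x$ is bad.} For small $\delta$, there is $h\in\mc R$ with $h\ge id$ that maps $[u-\delta,u]$ to $u$ whenever $u$ is $1$ or a coordinate of $x$ or of $y$. It fixes $x$ and $y$. It is constant on the range of each event of $\beta$, so $hx'=x$.

Put $h_t=(1-t)id+th$. Then $t\mapsto h_tx'$ is a d-path. Send $\gamma\in\dP(X)_{x'}^y$ to the part of that path over $[0,t]$, followed by $h_t\gamma$. This deforms the identity of $\dP(X)_{x'}^y$, up to reparametrization, into a map that factors through $\dP(X)_x^y$. The claim follows.

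\emph{Step 3: If there is a bad point, there is a maximal one.} A chain of bad points embeds into $\mb R$ by $\tilde\theta$. So it has a cofinal non-decreasing sequence $x_\nu$, which we may assume to converge to a point $x$. By Step 1, there are d-paths from $x_\nu$ to $x$, and their lengths tend to $0$. By Step 2, $x$ is a bad upper bound of the chain. Now apply Zorn's lemma.

\emph{Step 4: There is no maximal bad point.} Suppose that $x$ is one. Then $x\ne y$ by Step 1. Let $T$ be the polyhedron of all points of $\downarrow\! y$ that are reachable from $x$. Both $T$ and $T\setminus x$ are future closed. Make $T$ a subcomplex of $K$ with vertex $x$, and let $O$ be the open star of $x$ in $T$. By excision,
\[H_*(O,O\setminus x)=0,\qquad H_*(e^{-1}O,e^{-1}(O\setminus x))=0.\]
So $O\setminus x$ is acyclic. By Corollary \ref{cor:star}, its preimage has the homology of $\dP(X)_x^y$.

The open stars in $T$ of the edges at $x$ cover $O\setminus x$. Their non-empty intersections are open stars of simplices, and hence contractible. The preimages of these intersections are acyclic, by Corollary \ref{cor:star} and the maximality of $x$. By Mayer--Vietoris, $e$ is a homology equivalence over $O\setminus x$. Thus $\dP(X)_x^y$ is acyclic, a contradiction.
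\end{proof}

The natural homology \cite{DGG} of $X$ is the diagram formed by the homology groups of all its trace spaces. We call it \emph{trivial} if all trace spaces are acyclic over $\mb Z$.

\begin{theorem}\label{thm:growth}
Let $X$ be a cubical complex.
\begin{enumerate}
\item If the natural homology of $X$ is trivial, then $\tc(X^k)\le2$ for all $k$.
\item Otherwise, $k+1\le\tc(X^k)\le\TC(X^k)$ for all $k$.
\item $\tc(X)=1$ if and only if all path spaces of $X$ are weakly contractible.
\end{enumerate}
\end{theorem}
\begin{proof}
Products of acyclic spaces are acyclic, so (1) follows from Corollary \ref{cor:conn}.

In case (2), some path space fails to be acyclic over some prime field. Let $u$ be a non-zero zero-divisor on $T$. Its $k$ pullbacks to $T^k$ are zero-divisors for $X^k$, and their product $u\times\dots\times u$ is non-zero. Apply Proposition \ref{prop:cup}.

In (3), sufficiency follows from Corollary \ref{cor:conn}. Assume $\tc(X)=1$. By (2), all path spaces are connected. Directed loops have integer length, so $X$ is loop-free. The proof of Theorem \ref{thm:Schwarz} gives $s:\Gamma\to\dP(X)$ with $es=\kappa$. Here $\supp\kappa(z)\subset\supp z$, and the maps $h^z=h^{z,\kappa(z)}$ are as close to $id$ as we wish, uniformly in $z$.

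Fix $(x,y)\in\Gamma$ with support $\sigma$. For $\gamma\in\dP(X)_x^y$, put $z_t=(\gamma(t),y)$ and consider the d-path
\[ (h^{z_t}\gamma|_{[0,t]})*s(z_t).\]
Its pair of end points is $h^{z_t}(x,y)$, which we may assume to lie in $O_\sigma$. For $t=0$, the path does not depend on $\gamma$. For $t=1$, it is $h^{(y,y)}\gamma$ followed by a constant loop. Deforming $h^{(y,y)}$ linearly to $id$, we see that the inclusion $\dP(X)_x^y\to\Phi(\sigma)$ is null-homotopic. By Corollary \ref{cor:star}, it is also a homotopy equivalence.
\end{proof}

\section{Examples}
\subsection{The dimension bound is sharp without loops}
Let $G$ be the graph with vertices $0,1,2$, two edges from $0$ to $1$, and two edges from $1$ to $2$. It is the union of two circles $S_1$ and $S_2$, and $T=S_1\times S_2\subset\Gamma_G$. Every d-path from $S_1$ to $S_2$ passes through the vertex $1$. Sliding the source, resp.\ the target, along the path to that vertex shows that both maps $e^{-1}T\to S_i$ are null-homotopic. So both generators of $H^1(T)$ are zero-divisors. By Proposition \ref{prop:cup} and Corollary \ref{cor:reg}(1), the loop-free $d$-dimensional complex $G^d$ satisfies
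\[\tc(G^d)=\TC(G^d)=2d+1.\]

\subsection{Products of non-trivial factors}
Let $X_1,\dots,X_k$ be cubical complexes with $\TC(X_i)>1$. Then $\TC(X_1\times\dots\times X_k)\ge k+1$. Indeed, each factor with a non-constant directed loop has a disconnected path space, and hence a non-zero zero-divisor over $\mb Q$. If there are $m$ such factors, their product has $\TC\ge m+1$. Each loop-free factor adds at least $1$ by Corollary \ref{cor:Ganea}.

\subsection{The motivating example revisited}\label{ss:Yagain}
\begin{lemma}\label{lem:Y}
All path spaces of the complex $Y$ from Section \ref{ss:Y} are contractible.
\end{lemma}
\begin{proof}
Put $\lambda(x)=\sum x_i$ and $w(x)=\sum ix_i$. The points of level $\lambda$ are the $\langle p,p+\lambda\rangle$ with $0\le p\le4-\lambda$. As $p$ grows, $w$ increases strictly unless the point is stationary. So $(\lambda,w)$ embeds $Y$ into the plane.

For two points of the same level, let $\vee$, resp.\ $\wedge$, select the one with the larger, resp.\ smaller, value of $w$. These operations are continuous. Parametrize d-paths by level. Applied pointwise, $\vee$ and $\wedge$ preserve d-paths, since one switches between two paths only where they meet.

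The d-paths $\omega_s(\lambda)=\langle s(4-\lambda),s(4-\lambda)+\lambda\rangle$, $s\in I$, sweep $Y$ from its left boundary to its right boundary. Fix a d-path $\gamma_0$ from $x$ to $y$, and let $\gamma$ be any other. The homotopies $\gamma\vee(\gamma_0\wedge\omega_s)$ and $\gamma_0\vee(\gamma\wedge\omega_s)$ fix the end points and depend continuously on $\gamma$. They lead from $\gamma$, resp.\ from $\gamma_0$, to $\gamma\vee\gamma_0$.
\end{proof}

\begin{theorem}\label{thm:noninv}
For every $k$ and every $\alpha\in\{+,-,0\}$, there is a subcomplex $X$ of a cube that is $\alpha\mc F_\infty$-equivalent to a point and satisfies $\tc(X)=1$ and $\TC(X)>k$.
\end{theorem}
\begin{proof}
Let $W=(Y\times I)\cup(I^4\times\{1\})\subset\vec I^5$. We first show that all its path spaces are contractible. If the last coordinate of the target is less than $1$, this follows from Lemma \ref{lem:Y}. Otherwise, deform all paths so that they are constant on $[0,\frac12]$. Then raise the last coordinate, by convex combination, to the function that rises linearly to $1$ on $[0,\frac12]$ and stays there. Finally, contract the second half of the path linearly in $I^4\times\{1\}$.

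Replace the last coordinate $x_5$ by $\max(x_5,t)$ for $t\in I$, and afterwards do the same with all coordinates. This is a directed homotopy from $id_W$ to a constant map. Each stage is psp, since all path spaces are contractible. Hence $X=W^k$ is equivalent to a point for $\alpha=+$ and for $\alpha=0$, and $\tc(X)=1$.

A d-path between points of $Y\times\{0\}$ stays in $Y\times\{0\}$. So $\TC(W)>1$ by Section \ref{ss:Y}, and $\TC(W^k)>k$ by Corollary \ref{cor:Ganea}. For $\alpha=-$, reverse all directions.
\end{proof}

In particular, the coherence assumption in the invariance result of \cite{Raussen:21} cannot be omitted.

\section{Euclidean cubical complexes and undecidability}
\begin{theorem}\label{thm:undec}
No algorithm decides whether a given subcomplex $X$ of a cube, with $\dim X\le5$, satisfies $\TC(X)\le4$. For each fixed $n\ge4$, the condition $\TC(X)\le n$ is undecidable for subcomplexes of cubes.
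\end{theorem}

We reduce from the following problem, which is undecidable by \cite[Theorem 1.1(a)]{CKMVW}. Given finite simplicial complexes $A\subset B$ with $\dim B=4$, and a simplicial map $f$ from $A$ to a fixed triangulated $2$-sphere, decide whether $f$ extends continuously to $B$. After subdividing and composing with a fixed simplicial homotopy equivalence, we may assume that $A$ is full in $B$ and that the target is $\partial\Delta^3$, with vertices $1,2,3,4$.

\subsection{The construction}
Let $V$ be the vertex set of $B$. We direct the cube $I^V$ by \emph{decreasing} coordinates; the substitution $x\mapsto\mb 1-x$ restores the usual convention. Consider the subcomplexes
\[\hat B=\{x\in I^V\mid \{v\mid x_v>0\}\text{ is empty or a simplex of }B\},\qquad B^\Box=\{x\in\hat B\mid\max_vx_v=1\}.\]
Radial projection identifies $B^\Box$ with $|B|$. We use the same notation for $A$ and for $\partial\Delta^3$.

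For $c=1,\dots,4$, let $V_c$ consist of the vertices outside $A$ and the vertices $v$ of $A$ with $f(v)=c$. Put
\[N_c=N_{c+4}=\{x\in B^\Box\mid x_v=1\text{ for some }v\in V_c\}.\]
These subcomplexes cover $B^\Box$.

For $c=1,\dots,8$, let $\Theta_c:[0,8]\to\vec I^8$ be the edge path from $\mb 0$ to $\mb 1$ that raises the coordinates in cyclic order, beginning with the $c$-th. These eight paths meet only at their ends. Define $X=\bigcup_cX_c\subset I^V\times I^8$, where
\[X_c=(B^\Box\times\{\mb 0\})\cup(N_c\times\Theta_c[0,1])\cup(\hat B\times\{\Theta_c(1)\})\cup(\{\mb 0\}\times\Theta_c[1,8]).\]
Then $\dim X\le5$, and every d-path of $X$ lies in one of the \emph{branches} $X_c$. Let $\omega=(\mb 0,\mb 1)$ denote the final vertex, and put
\[Z=\{((x,\mb 0),\omega)\mid x\in B^\Box\}.\]
We identify this closed set of pairs with $B^\Box$.

\begin{lemma}\label{lem:branches}
\begin{enumerate}
\item A pair $x\in Z$ is joined by a d-path in $X_c$ if and only if $x\in N_c$. The map $e$ has sections over each $N_c\subset Z$ and over $\Gamma_X\setminus Z$.
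\item No point of $Z$ has a neighbourhood in $\Gamma_X$ with a section.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $(x,\Theta_c(t))$ is joined to $(x',\Theta_c(t'))$ within $X_c$. If $t<\min(1,t')$, the path meets $N_c\times\Theta_c(]0,1[)$. Since coordinates in $I^V$ decrease, this forces $x\in N_c$. If $t'>1$, then $x'=\mb 0$.

Put $t^*=\med(t,1,t')$. Move first from $t$ to $t^*$, then linearly from $x$ to $x'$, and then from $t^*$ to $t'$. The first and the last part lie in $X_c$ by the observations above. So does the middle part, because each of $B^\Box$, $N_c$, $\hat B$ and $\{\mb 0\}$ contains the line between any two of its comparable points.

This defines a section over the closed set $\Gamma_{X_c}$. The same formula joins $(x,\mb 0)$ to $\omega$ for every $x\in N_c$. Outside $Z$, two different sets $\Gamma_{X_c}$ share only pairs with $t=t'=0$ or $t=t'=8$, and there the sections agree. This proves (1).

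For (2), let $x\in N_c$ with $c\le4$. The pairs $((x,\Theta_c(t)),\omega)$ tend to $x\in Z$ as $t\to0$. For $t>0$, all d-paths joining them lie in $X_c$. The same holds with $c+4$ in place of $c$. A section near $x$ would therefore assign to $x$ a path in $X_c\cap X_{c+4}$, and there is no such path.
\end{proof}

\subsection{The reduction}
By Lemma \ref{lem:branches}(1), a $3$-step planner over $Z$ extends to a $4$-step planner over $\Gamma_X$. By Lemma \ref{lem:branches}(2), every $4$-step planner over $\Gamma_X$ satisfies $Z\subset C_3$. In view of Theorem \ref{thm:tame}, we conclude that $\TC(X)\le4$ if and only if there is a $3$-step planner over $Z$.

\begin{lemma}\label{lem:reduction}
There is a $3$-step planner over $Z$ if and only if $f$ extends to $B$.
\end{lemma}
\begin{proof}
Suppose that a planner is given. A d-path over $Z$ lies in exactly one branch, and this branch is a locally constant function of the path. So each $C_i\setminus C_{i-1}$ splits into disjoint relatively open sets $Z_{i,c}\subset N_c$, where $c=1,\dots,4$.

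Since $Z$ is metric, for fixed $i$ these sets have pairwise disjoint open neighbourhoods $U_{i,c}$ in $Z$. We choose $U_{i,c}$ inside the open set $\{x\mid x_v>0\text{ for some }v\in V_c\}$. The four sets $U_c=U_{1,c}\cup U_{2,c}\cup U_{3,c}$ cover $B^\Box$, and no point lies in all of them. A subordinate partition of unity is thus a map $F:|B|\to|\partial\Delta^3|$. If $x$ lies in a simplex $\sigma$ of $A$ and $F(x)_c>0$, then $c\in f(\sigma)$. So $F|_A$ is linearly homotopic to $f$, and $f$ extends.

Conversely, suppose that $f$ extends. Consider the subcomplex $N=\{x\in B^\Box\mid x_v=1\text{ for some vertex }v\text{ of }A\}$. As $A$ is full, $N$ deformation retracts onto $A^\Box$ by scaling the other coordinates to $0$. The formula
\[F(x)_c=\max\{x_v\mid v\in A,\ f(v)=c\},\qquad\max\emptyset=0,\]
defines a map $F:N\to(\partial\Delta^3)^\Box$. It sends each simplex $\sigma$ of $A$ into $f(\sigma)$, so its restriction to $A$ is homotopic to $f$. By the homotopy extension property, $F$ extends to $B^\Box$.

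The four closed sets $M_c=\{x\in B^\Box\mid F(x)_c=1\}$ cover $B^\Box$, and no point lies in all of them. Moreover, $M_c\subset N_c$. On $N$ this follows from the formula, and a point outside $N$ belongs to every $N_c$.

Let $C_i$ consist of the points lying in at least $4-i$ of the sets $M_c$. Then $C_0=\emptyset$ and $C_3=Z$. On $C_i\setminus C_{i-1}$, the least $c$ with $x\in M_c$ is locally constant. Using the section over the corresponding $N_c$, we obtain a $3$-step planner.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undec}]
The complex $X$ is computable from $(B,A,f)$. By Lemma \ref{lem:reduction}, it satisfies $\TC(X)\le4$ if and only if $f$ extends. For $n>4$, multiply $X$ by $(\partial\Box^2)^{n-4}$ and apply Corollary \ref{cor:Ganea}.
\end{proof}

\section{Conclusion and future work}
\subsection{Summary}
The end point map of a cubical complex has a piecewise linear model, and paths can be transported continuously towards the boundary of an order pair component. These two properties take the place of the homotopy lifting property. They show that $\TC$ is attained by semialgebraic planners and behaves well on products, although it is neither computable nor invariant under path space preserving equivalences. Its homotopical part $\tc$ is the Schwarz genus of a finite diagram of trace spaces. It is invariant, and natural homology decides whether it grows under powers.

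\subsection{Future work: General d-spaces. Algorithms}
Lemma \ref{lem:filt} holds for every d-space, but the passage back to ENRs uses the simplicial model. We have therefore settled the regularity question of \cite{GFS} for cubical complexes only.

Theorem \ref{thm:undec} leaves open whether $\TC(X)\le n$ is decidable for $n\le3$. Theorem \ref{thm:local} reduces the case $n=1$ to a local problem. We have not addressed the computability of $\tc$. For calculations, it would be useful to replace the poset of simplices in Theorem \ref{thm:Schwarz} by a homotopy coherent version of the much smaller pair component categories of \cite{Raussen:20}.

\end{document}
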